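\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Non-synchronizing ranks of basic groups]{Basic Primitive Groups can have $n^{1-o(1)}$ Non-synchronizing Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

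\begin{abstract}
We construct basic primitive permutation groups of degree $n$ with $n^{1-o(1)}$ non-synchronizing ranks.
Thus the logarithmic bound once conjectured for primitive groups fails even for basic groups, and so does every bound $n^{c}$ with $c<1$.
These groups are affine; we also give groups of diagonal type with polynomially many non-synchronizing ranks.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a permutation group on a set $\Omega$ of size $n$ and let $f:\Omega\to\Omega$ be a map that is not a permutation.
The group is said to synchronize $f$ if some product of copies of $f$ and elements of $G$ is constant.
This notion arose from the \v{C}ern\'y conjecture on reset words of automata, see \cite{AS}, and has since become part of the theory of primitive groups.
The surveys \cite{ACS, Ca} describe its history and its links with extremal combinatorics and finite geometry.

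A natural measure of how far $G$ is from synchronizing every such map is the set $\NS(G)$ of its non-synchronizing ranks, that is, the sizes of the images of the non-permutations that $G$ fails to synchronize.
This set is sensitive to the structure of the group.
By a theorem of Rystsov \cite{Ry}, a transitive group is primitive exactly when $n-1\notin\NS(G)$.
A transitive imprimitive group has at least $(3/4-o(1))n$ non-synchronizing ranks \cite{ACS}.
Primitive groups can have non-synchronizing ranks as well, as Neumann showed in \cite{Ne}, but the familiar constructions give very few.
For instance, the wreath product $\Sym(m)\wr\Sym(k)$ preserves a Hamming graph on $n=m^k$ vertices, and projecting onto smaller Hamming graphs gives the ranks $m,m^2,\ldots,m^{k-1}$.
It was at one time conjectured that every primitive group satisfies
\begin{equation}\label{e:log}
    |\NS(G)|=O(\log n).
\end{equation}

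Ara\'ujo, Bentz, Cameron, Royle and Schaefer disproved this in \cite{ABCRS}.
Using pairs of Latin squares, they found primitive groups with about $\sqrt{n}$ non-synchronizing ranks, and this is the largest count for primitive groups that we have found in the literature.
Their groups, like the wreath products above, preserve a Hamming graph.
Primitive groups that preserve no Hamming graph are called basic.
They are the groups from which the O'Nan--Scott theorem builds all the others, and they are the ones of interest in synchronization, because of the implications
\begin{equation*}
    \text{synchronizing}\ \Longrightarrow\ \text{basic}\ \Longrightarrow\ \text{primitive}
\end{equation*}
(see \cite{Ca}).
The examples of \cite{ABCRS} therefore leave open the problem of whether (\ref{e:log}), or at least some bound $n^c$ with $c<1$, holds for basic groups.

Our main result, Theorem~\ref{t:affine}, gives a negative answer to both forms of this problem.
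It yields basic groups of arbitrarily large degree $n$ with
\begin{equation}\label{e:main}
    |\NS(G)|\geq n\exp\left(-2\sqrt{\log n\,\log\log n}\right)=n^{1-o(1)}
\end{equation}
(Corollary~\ref{c:growth}).
Since $|\NS(G)|<n$ always holds, the exponent $1$ cannot be improved.

We obtain the ranks from endomorphisms of an invariant graph, as is standard.
The endomorphisms are assembled from many pieces, each of which can be mapped in two ways independently of the others.
We call this configuration a switching system, and Proposition~\ref{p:switch} shows that each piece contributes a new rank.
The work lies in finding a very large switching system in a graph that admits a basic group.
For this we use the tensor square of the deleted permutation module of an alternating group.
The linear relations in this module prevent the group from preserving a Hamming graph, while a set without three-term arithmetic progressions ensures that they do not interfere with the switching.

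The groups in (\ref{e:main}) are affine.
A basic group may also be diagonal or almost simple, and in Theorem~\ref{t:diagonal} we use the same criterion to show that (\ref{e:log}) fails for diagonal groups.
We do not settle the almost simple case.
Another consequence of the main theorem is that the point stabilizer need not grow: the fixed stabilizer $\Alt(5)\times\Alt(5)$ already allows more than $\sqrt n$ non-synchronizing ranks (Corollary~\ref{c:fixed}).

\section{Synchronization and invariant graphs}
\subsection{Non-synchronizing ranks}
Throughout, $\Omega$ is a finite set of size $n$ and logarithms are natural.
Permutations and maps between vertex sets act on the right.
The rank of a map $f:\Omega\to\Omega$ is $|\Omega f|$, and its kernel classes are its non-empty fibres.
We write $\langle G,f\rangle$ for the monoid generated by $G$ and $f$.

\begin{definition}
    A group $G\leq\Sym(\Omega)$ \textbf{synchronizes} a map $f$ if $\langle G,f\rangle$ contains a map of rank $1$.
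    An integer $r<n$ is a \textbf{non-synchronizing rank} of $G$ if some map of rank $r$ is not synchronized by $G$.
    The set of these integers is denoted by $\NS(G)$.
\end{definition}

The group is called synchronizing when $\NS(G)$ is empty.
Following \cite{ABC}, it is called almost synchronizing when it synchronizes every map whose kernel classes are not all of the same size.

\subsection{Basic groups}
For $k,m\geq2$, the Hamming graph $H(k,m)$ has as vertices the words of length $k$ on $m$ letters, with an edge between any two words that differ in exactly one place.

\begin{definition}
    A primitive group $G\leq\Sym(\Omega)$ is \textbf{basic} if no $G$-invariant graph on $\Omega$ is isomorphic to $H(k,m)$ for any $k,m\geq2$.
\end{definition}

By the O'Nan--Scott theorem, every basic group is affine, diagonal or almost simple.
We will use the following standard facts about the first two types; see \cite[Sec. 2]{Ca} and \cite[Ch. 4]{DM}.

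\begin{enumerate}
    \item[(A)] Let $V$ be a finite vector space over the prime field $\F_p$ and let $H\leq\GL(V)$.
    The affine group $V\rtimes H$ is primitive on $V$ if and only if $H$ is irreducible.
    In that case it is basic if and only if there is no decomposition $V=V_1\oplus\cdots\oplus V_t$ into $t\geq2$ non-zero subspaces that are permuted by $H$.
    \item[(D)] Let $T$ be a non-abelian finite simple group and let $m\geq2$.
    Let $\Omega$ be the set of classes $[x_1,\ldots,x_m]$ of $m$-tuples in $T$, where $(x_1,\ldots,x_m)$ is identified with $(tx_1,\ldots,tx_m)$ for all $t\in T$.
    The group $T^m\rtimes\Sym(m)$, acting by right multiplication and by permuting coordinates, is primitive of diagonal type and has degree $|T|^{m-1}$.
\end{enumerate}

\subsection{Detecting non-synchronizing ranks by graphs}
Our graphs are undirected and have no loops.
A homomorphism of graphs is a map on vertices that sends edges to edges, and an endomorphism is a homomorphism from a graph to itself.
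For $X\subseteq\Omega$ we write $\Gamma[X]$ for the subgraph of $\Gamma$ induced on $X$.

Maps that are not synchronized can be characterized as endomorphisms of invariant graphs, see \cite{ACS}.
Only the easy direction is needed here.

\begin{lemma}\label{l:graph}
    Let $\Gamma$ be a $G$-invariant graph on $\Omega$ with at least one edge.
    Then $G$ synchronizes no endomorphism of $\Gamma$.
\end{lemma}
\begin{proof}
    If $f$ is an endomorphism, then so is every element of $\langle G,f\rangle$.
    An endomorphism sends the ends of an edge to distinct vertices, so it is not constant.
\end{proof}

\section{Switching systems}
We say that two sets of vertices are completely joined if each vertex of one is adjacent to each vertex of the other.
Such sets are disjoint, as there are no loops.

\begin{definition}\label{d:switch}
    Let $\Gamma$ be a graph on $\Omega$ and let $M\geq2$ and $b>a\geq1$ be integers.
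    A \textbf{switching system} in $\Gamma$ with parameters $(M,a,b)$ consists of
    \begin{enumerate}
        \item a partition of $\Omega$ into sets $\Omega_1,\ldots,\Omega_M$;
        \item subsets $Y_1,\ldots,Y_M$ of $\Omega$, any two of which are completely joined;
        \item for each $i$, homomorphisms $h_i,g_i:\Gamma[\Omega_i]\to\Gamma[Y_i]$ whose images have $a$ and $b$ elements, respectively.
    \end{enumerate}
\end{definition}

\begin{example}
    Let $\Gamma$ be the complete multipartite graph with $M$ parts of size two.
    Take $\Omega_i=Y_i$ to be the parts, $h_i$ a constant map and $g_i$ the identity.
    This is a switching system with parameters $(M,1,2)$.
    Here the sets $\Omega_i$ are blocks of imprimitivity for the automorphism group.
    The definition does not require any group to preserve the partition, and this is what makes it usable for primitive groups.
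\end{example}

\begin{proposition}\label{p:switch}
    Suppose a $G$-invariant graph $\Gamma$ on $\Omega$ has a switching system with parameters $(M,a,b)$, where $Mb<n$.
    Then
    \begin{equation*}
        Ma+j(b-a)\in\NS(G)\quad\text{for }j=0,1,\ldots,M.
    \end{equation*}
    In particular, $|\NS(G)|\geq M+1$.
\end{proposition}
\begin{proof}
    Let $f$ agree with $g_i$ on $\Omega_i$ for $i\leq j$ and with $h_i$ on $\Omega_i$ for $i>j$.
    An edge inside one set $\Omega_i$ is sent to an edge by condition (3).
    An edge between $\Omega_i$ and $\Omega_{i'}$, with $i\neq i'$, is sent to a pair with one vertex in $Y_i$ and the other in $Y_{i'}$, and this pair is an edge by condition (2).
    So $f$ is an endomorphism.

    The sets $Y_i$ are disjoint, so the rank of $f$ is $jb+(M-j)a\leq Mb<n$.
    Since $Y_1$ and $Y_2$ are non-empty and completely joined, $\Gamma$ has an edge and Lemma~\ref{l:graph} applies.
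\end{proof}

Our first application is to diagonal groups.
The graph used is a spanning subgraph of the diagonal graph of \cite{BCCSZ}.
The device of passing through a Hamming graph $H(2,m)$ comes from \cite{ABCRS}, and twisting part of a Singer cycle by a field automorphism goes back to Andr\'e's translation planes \cite{An}.

\begin{theorem}\label{t:diagonal}
    Let $q\geq2$ be a power of $2$, let $T=\PSL_4(q)$, and let $G=T^4\rtimes\Sym(4)$ be the primitive diagonal group of degree $n=|T|^3$.
    Then
    \begin{equation*}
        |\NS(G)|\geq q+2>n^{1/45}.
    \end{equation*}
\end{theorem}
\begin{proof}
    As $q$ is even, $T=\PGL_4(q)$, and $|T|<q^{15}$.
    We regard $T$ as a permutation group on the points of projective $3$-space, which we identify with the cyclic group $L=\F_{q^4}^{\ast}/\F_q^{\ast}$.
    The numbers $q+1$ and $q^2+1$ are coprime, so $L=C\times E$ with $|C|=q+1$ and $|E|=q^2+1$.
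    Write $\overline{z}$ for the component of $z\in L$ in $C$.

    The multiplications $m_z:y\mapsto yz$, for $z\in L$, and the map $\theta:y\mapsto y^{q^2}$ are induced by invertible $\F_q$-linear maps, so they belong to $T$.
    Since $q^2\equiv1\pmod{q+1}$ and $q^2\equiv-1\pmod{q^2+1}$, the map $\theta$ fixes $C$ pointwise and inverts $E$.
    It fixes $1$ and is not the identity, so the $2|L|$ elements $m_z$ and $\theta m_z$ are distinct.

    Let $\Omega$ be as in (D) with $m=4$.
    Join two classes in $\Gamma$ if they have representatives $(x_1,\ldots,x_4)$ and $(y_1,\ldots,y_4)$ that differ in exactly one coordinate $i$, with $x_i^{-1}y_i$ having no fixed point on $L$.
    Two tuples that differ in exactly one coordinate lie in different classes, so there are no loops.
    The set of fixed-point-free elements is closed under inversion and conjugation, so $\Gamma$ is undirected and $G$-invariant.

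    For $\omega=[x_1,x_2,x_3,x_4]$, let $\alpha(\omega)$ and $\beta(\omega)$ be the images of $1\in L$ under $x_1^{-1}x_2$ and $x_3^{-1}x_4$.
    These do not depend on the representative, and every pair in $L\times L$ occurs as $(\alpha(\omega),\beta(\omega))$.
    Along an edge of $\Gamma$, one of $x_1^{-1}x_2$ and $x_3^{-1}x_4$ is unchanged, while the other is multiplied on the left or on the right by a fixed-point-free element.
    Hence
    \begin{equation}\label{e:ham}
        \text{exactly one of }\alpha,\beta\text{ changes along each edge of }\Gamma.
    \end{equation}

    For $t\in T$ put $[t]=[t,1,1,1]$.
    The map $t\mapsto[t]$ is injective, and $[t]$ is adjacent to $[t']$ whenever $yt\neq yt'$ for all $y\in L$.
    For $c\in C$ define
    \begin{equation*}
        \Omega_c=\{\omega:\overline{\alpha(\omega)\beta(\omega)}=c\},\qquad
        Y_c=\{[m_z],[\theta m_z]:z\in L,\ \overline z=c\}.
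    \end{equation*}
    If $[t]\in Y_c$, then $\overline{yt}=\overline{y}c$ for all $y\in L$.
    Thus the sets $Y_c$ are pairwise completely joined.

    For $\omega\in\Omega_c$ put $z=\alpha(\omega)\beta(\omega)$ and set
    \begin{equation*}
        \omega h_c=[m_z],\qquad
        \omega g_c=\begin{cases}[\theta m_z]&\text{if }\overline{\alpha(\omega)}=1,\\ [m_z]&\text{otherwise.}\end{cases}
    \end{equation*}
    Consider an edge inside $\Omega_c$.
    By (\ref{e:ham}), the value of $z$ changes along it.
    Also by (\ref{e:ham}), at least one of $\overline\alpha$, $\overline\beta$ is unchanged, and since their product is $c$, both are unchanged.
    So the same case in the definition of $g_c$ applies at the two ends.
    For $z\neq z'$, the permutations $m_z,m_{z'}$ disagree at every point, and so do $\theta m_z,\theta m_{z'}$.
    Therefore $h_c$ and $g_c$ are homomorphisms.

    The image of $h_c$ has $q^2+1$ elements.
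    Each $z$ with $\overline z=c$ occurs both with $\overline\alpha=1$ and with $\overline\alpha\neq1$, so the image of $g_c$ is all of $Y_c$.
    We have found a switching system with parameters $(q+1,\,q^2+1,\,2(q^2+1))$.
    As $2|L|\leq|T|<n$, the result follows from Proposition~\ref{p:switch}.
\end{proof}

\section{Basic affine groups with many non-synchronizing ranks}
We now construct a switching system with $n^{1-o(1)}$ pieces.

\begin{notation}
    Fix a prime $k\geq5$ and a prime $p>3k^2$.
    Let $D$ be the quotient of $\F_p^k$ by the constant vectors, and let $e_1,\ldots,e_k\in D$ be the images of the standard basis vectors.
    Put
    \begin{equation*}
        V=D\otimes D,\qquad e_{ij}=e_i\otimes e_j,\qquad H=\Alt(k)\times\Alt(k).
    \end{equation*}
    The two factors of $H$ act on $V$ by permuting the first and the second index.
    We write $G_{k,p}=V\rtimes H$ for the affine group, which has degree $n=p^{(k-1)^2}$.
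\end{notation}

The only relation among the $e_i$ is $e_1+\cdots+e_k=0$.
Thus a linear functional on $D$ may be specified by any values on $e_1,\ldots,e_k$ whose sum is zero.
We start by checking that the group is of the required kind.

\begin{lemma}\label{l:basic}
    The group $G_{k,p}$ is primitive and basic.
\end{lemma}
\begin{proof}
    Since $p>k$, Maschke's theorem applies to $\Alt(k)$, and the permutation module $\F_p^k$ is the direct sum of a trivial module and a copy of $D$.
    The group $\Alt(k)$ is $2$-transitive, so the endomorphism algebra of the permutation module has dimension $2$.
    Hence the only module endomorphisms of $D$ are the scalars, and $D$ is absolutely irreducible.
    It follows that $\Alt(k)$ spans $\End_{\F_p}(D)$, and so $H$ spans $\End_{\F_p}(V)$.
    In particular $H$ is irreducible.

    Suppose $H$ permutes the non-zero summands of $V=V_1\oplus\cdots\oplus V_t$.
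    Let $z\in H$ be a $k$-cycle in one factor and the identity in the other.
    Because $e_1+\cdots+e_k=0$, we have
    \begin{equation}\label{e:cycle}
        v+vz+\cdots+vz^{k-1}=0\quad\text{for all }v\in V.
    \end{equation}
    If $z$ moved a summand $V_i$ then, $k$ being prime, the summands $V_i,V_iz,\ldots,V_iz^{k-1}$ would be distinct.
    This would contradict (\ref{e:cycle}) for any non-zero $v\in V_i$.
    So every such $z$ fixes every summand.
    The $k$-cycles generate the simple group $\Alt(k)$, hence these elements generate $H$.
    Each $V_i$ is therefore $H$-invariant, and $t=1$ by irreducibility.
    The lemma now follows from (A).
\end{proof}

\begin{definition}
    A function $\sigma:\{1,\ldots,k\}\to\{1,\ldots,k\}$ is \textbf{admissible} if it takes no value more than twice.
    For such $\sigma$, let $U_\sigma$ be the subspace of $V$ spanned by $e_{1\sigma(1)},\ldots,e_{k\sigma(k)}$.
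    The graph $\Gamma$ has vertex set $V$, and $x,y$ are adjacent if
    \begin{equation*}
        x-y\notin\bigcup_{\sigma\text{ admissible}}U_\sigma.
    \end{equation*}
\end{definition}

The group $H$ permutes the subspaces $U_\sigma$, so $\Gamma$ is invariant under $G_{k,p}$.
The next lemma produces a subspace of small codimension that meets each $U_\sigma$ in a single line.
Both the admissibility condition and the full strength of the bound on $p$ are used here.

\begin{lemma}\label{l:section}
    There are a linear functional $\phi$ on $D$, with $\phi(e_j)\neq0$ for all $j$, and a subspace $I\subseteq V$ of codimension at most $k-1$, containing $e_k\otimes D$, with the following property.
    If $\sigma$ is admissible and $t_1,\ldots,t_k\in\F_p$ satisfy
    \begin{equation*}
        \sum_{i=1}^kt_ie_{i\sigma(i)}\in I,
    \end{equation*}
    then $t_1=\cdots=t_{k-1}=0$.
\end{lemma}
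\begin{proof}
    We use the progression-free set from \cite{ET}.
    For $1\leq j\leq k$, let $\tau_j$ be the integer whose digits in base $3$ are the binary digits of $j-1$.
    No carries occur in forming $\tau_a+\tau_b$ or $2\tau_c$, and the digits of $2\tau_c$ are $0$ and $2$.
    So $\tau_a+\tau_b=2\tau_c$ forces $a=b=c$.
    Choose $l$ with $2^{l-1}<k\leq2^l$.
    Then $0\leq2\tau_j<3^l\leq3\cdot4^{l-1}<3k^2<p$.
    Consequently the $\tau_j$ remain distinct in $\F_p$, and
    \begin{equation}\label{e:ap}
        \tau_a+\tau_b-2\tau_c\neq0\text{ in }\F_p\quad\text{unless }a=b=c.
    \end{equation}

    In $\F_p$ put $c_j=\prod_{i\neq j}(\tau_j-\tau_i)^{-1}$.
    By the Lagrange interpolation formula, $\sum_jc_jP(\tau_j)$ is the coefficient of $X^{k-1}$ in $P$, for any polynomial $P$ of degree less than $k$.
    Taking $P=1$ and $P=X$ gives $\sum_jc_j=\sum_jc_j\tau_j=0$.
    Hence there are functionals $\phi,\psi$ on $D$ with
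    \begin{equation*}
        \phi(e_j)=c_j\neq0,\qquad\psi(e_j)=c_j\tau_j.
    \end{equation*}

    For $2\leq i\leq k-1$, let $\lambda_i$ be the functional on $D$ with values $1$ at $e_i$, $-1$ at $e_1$ and $0$ at the other $e_j$.
    Let $\mu$ have values $1,1,-2$ at $e_1,e_2,e_3$ and $0$ at the other $e_j$.
    Define $I$ to be the common kernel of the $k-1$ functionals
    \begin{equation*}
        \lambda_2\otimes\phi,\ \ldots,\ \lambda_{k-1}\otimes\phi,\ \mu\otimes\psi.
    \end{equation*}
    All the $\lambda_i$ and $\mu$ vanish at $e_k$, so $e_k\otimes D\subseteq I$.

    Now let $\sigma$ be admissible and suppose $v=\sum_it_ie_{i\sigma(i)}$ belongs to $I$.
    Put $s=t_1c_{\sigma(1)}$.
    Applying $\lambda_i\otimes\phi$ to $v$ shows that $t_ic_{\sigma(i)}=s$ for every $i\leq k-1$.
    Therefore
    \begin{equation*}
        0=(\mu\otimes\psi)(v)=s\left(\tau_{\sigma(1)}+\tau_{\sigma(2)}-2\tau_{\sigma(3)}\right).
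    \end{equation*}
    By admissibility, $\sigma(1),\sigma(2),\sigma(3)$ are not all equal, so (\ref{e:ap}) gives $s=0$.
    Since every $c_j$ is non-zero, $t_1=\cdots=t_{k-1}=0$.
\end{proof}

\begin{theorem}\label{t:affine}
    Let $k\geq5$ and $p>3k^2$ be primes, and put $M=p^{(k-1)(k-3)}$.
    Then $G_{k,p}$ is a basic primitive group of degree $n=p^{(k-1)^2}$, and
    \begin{equation*}
        p^{k-2}\bigl(M+j(p-1)\bigr)\in\NS(G_{k,p})\quad\text{for }j=0,1,\ldots,M.
    \end{equation*}
    In particular, $|\NS(G_{k,p})|>n^{1-2/(k-1)}$.
\end{theorem}
\begin{proof}
    The group is basic by Lemma~\ref{l:basic}.
    Take $\phi$ and $I$ from Lemma~\ref{l:section}.
    Let $A=e_k\otimes D$ and let $N$ be the span of the vectors $e_{ii}$ with $1\leq i\leq k-1$.
    Applying the lemma with $\sigma$ the identity shows that these $k-1$ vectors are linearly independent modulo $I$.
    As $I$ has codimension at most $k-1$, it follows that $V=N\oplus I$.
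    Choose a complement $B$ to $A$ in $I$.
    Then
    \begin{equation*}
        V=N\oplus A\oplus B,\qquad\dim N=\dim A=k-1,\qquad|B|=M.
    \end{equation*}

    We record two facts.
    First, Lemma~\ref{l:section} gives
    \begin{equation}\label{e:trace}
        U_\sigma\cap I=\F_pe_{k\sigma(k)}\subseteq A\quad\text{for every admissible }\sigma.
    \end{equation}
    Second, for any $j$ the function that fixes $1,\ldots,k-1$ and sends $k$ to $j$ is admissible.
    Hence
    \begin{equation}\label{e:nonadj}
        x\text{ and }y\text{ are not adjacent if }x-y\in N+\F_pe_{kj}\text{ for some }j.
    \end{equation}

    Let $K=e_k\otimes\ker\phi$.
    This is a hyperplane of $A$ that contains none of the vectors $e_{kj}$, because $\phi(e_j)\neq0$.
    Let $\pi:A\to K$ be the projection with kernel $\F_pe_{k1}$.
    For $w\in B$ put
    \begin{equation*}
        \Omega_w=N+A+w,\qquad Y_w=A+w,
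    \end{equation*}
    and define $h_w,g_w:\Omega_w\to Y_w$ by
    \begin{equation*}
        (u+v+w)h_w=\pi(v)+w,\qquad(u+v+w)g_w=v+w\qquad(u\in N,\ v\in A).
    \end{equation*}

    \begin{claim}
        These sets and maps form a switching system in $\Gamma$ with parameters $(M,p^{k-2},p^{k-1})$.
    \end{claim}

    \textsc{Proof (of Claim).}
    The $M$ sets $\Omega_w$ partition $V$.
    If $w\neq w'$, then the difference of a vertex in $Y_w$ and a vertex in $Y_{w'}$ lies in $I$ but not in $A$.
    By (\ref{e:trace}) it lies in no $U_\sigma$.
    So $Y_w$ and $Y_{w'}$ are completely joined.

    Let $x=u+v+w$ and $y=u'+v'+w$ belong to $\Omega_w$.
    We show that if their images under $g_w$ or under $h_w$ are not adjacent (a case that includes equal images), then $x$ and $y$ are not adjacent.

    Suppose $xg_w$ and $yg_w$ are not adjacent.
    Then $v-v'\in U_\sigma\cap I$ for some admissible $\sigma$, so $v-v'\in\F_pe_{k\sigma(k)}$ by (\ref{e:trace}).
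    Thus $x-y\in N+\F_pe_{k\sigma(k)}$, and (\ref{e:nonadj}) applies.

    Suppose $xh_w$ and $yh_w$ are not adjacent.
    In the same way, $\pi(v-v')\in\F_pe_{kj}$ for some $j$.
    This line meets $K$ only in $0$, so $\pi(v-v')=0$ and $v-v'\in\F_pe_{k1}$.
    Thus $x-y\in N+\F_pe_{k1}$, and (\ref{e:nonadj}) applies again.

    Hence $h_w$ and $g_w$ are homomorphisms.
    Their images are $K+w$ and $A+w$, which have $p^{k-2}$ and $p^{k-1}$ elements.
    This proves the claim.

    Since $Mp^{k-1}=|I|<n$, Proposition~\ref{p:switch} gives the stated ranks.
    There are $M+1$ of them, and $M=n^{(k-3)/(k-1)}=n^{1-2/(k-1)}$.
\end{proof}

Letting $k$ grow, and keeping $p$ small relative to $k$, gives the bound stated in the introduction.

\begin{corollary}\label{c:growth}
    For infinitely many $n$ there is a basic primitive group $G$ of degree $n$ with
    \begin{equation*}
        |\NS(G)|\geq n\exp\left(-2\sqrt{\log n\,\log\log n}\right).
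    \end{equation*}
    In particular, there is no $c<1$ such that $|\NS(G)|=O(n^c)$ for all basic groups.
\end{corollary}
\begin{proof}
    For each prime $k\geq5$, use Bertrand's postulate to choose a prime $p$ with $3k^2<p<6k^2$.
    We have $\log n=(k-1)^2\log p$ and $p<10(k-1)^2$, so $p\leq\log n$ as soon as $\log p\geq10$.
    For such $k$,
    \begin{equation*}
        \log(n/M)=2(k-1)\log p=2\sqrt{\log n\,\log p}\leq2\sqrt{\log n\,\log\log n}.\qedhere
    \end{equation*}
\end{proof}

We may instead fix $k$ and let $p$ grow.

\begin{corollary}\label{c:fixed}
    For each $\varepsilon>0$ there is a finite group $H$ such that infinitely many basic groups with point stabilizer $H$ have more than $n^{1-\varepsilon}$ non-synchronizing ranks and are not almost synchronizing.
    For $\varepsilon=1/2$ one can take $H=\Alt(5)\times\Alt(5)$.
\end{corollary}
\begin{proof}
    Fix a prime $k\geq5$ with $2/(k-1)\leq\varepsilon$ and take the groups $G_{k,p}$ for all primes $p>3k^2$.
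    For $0<j<M$, the endomorphism built in Proposition~\ref{p:switch} has kernel classes of both sizes $p^{k-1}$ and $p^k$.
\end{proof}

\begin{remark}
    Theorems~\ref{t:diagonal} and~\ref{t:affine} show that (\ref{e:log}) fails for two of the three types of basic group.
    We do not know whether it holds for basic almost simple groups.
    The factor lost in (\ref{e:main}) also leaves undecided whether $|\NS(G)|/n$ tends to zero as $G$ ranges over basic groups of growing degree.
\end{remark}

\end{document}
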